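\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb,mathptmx,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\card}{card}

\begin{document}

\title{The Amenability Dichotomy for Anosov Groups in Higher Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A normal subgroup $N$ of a convex cocompact Kleinian group $\Gamma$ has the same critical exponent as $\Gamma$ exactly when $\Gamma/N$ is amenable. We investigate this dichotomy for Anosov subgroups of semisimple Lie groups and the Riemannian critical exponent. We prove it for all subgroups of a Zariski dense group which is Anosov for all simple roots but at most one. In particular, it holds for Zariski dense Anosov groups in rank two. We also show that it fails in rank three: there is a Zariski dense Anosov group $\Gamma<\SL_2(\R)^3$ of Schottky type with a normal subgroup of full critical exponent and non-abelian free quotient. For products of hyperbolic planes, our condition on the roots is therefore necessary and sufficient.
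\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

This paper asks whether the critical exponent of a normal subgroup still detects amenability of the quotient when hyperbolic space is replaced by a symmetric space of higher rank. The setting, which is described in Section \ref{sec:prelim}, is the following. Let $G$ be a connected semisimple real algebraic group with symmetric space $X$, base point $o$, Cartan projection $\mu$ and set of simple restricted roots $\Delta$. The \emph{Poincar\'e series} and the \emph{critical exponent} of a discrete subgroup $H$ of $G$ are
\[
P(H,s):=\sum_{h\in H}\e^{-s\,d(o,ho)}\quad\text{and}\quad\delta(H):=\inf\{s\ge0:P(H,s)<\infty\},
\]
where $d$ is the Riemannian distance on $X$. For a non-empty set $\Theta\subset\Delta$, a finitely generated subgroup $\Gamma$ of $G$ with word length $|\cdot|$ is \emph{$\Theta$-Anosov} if there are $c,C>0$ such that
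\[
\alpha(\mu(\gamma))\ge c|\gamma|-C\quad\text{for all }\gamma\in\Gamma\text{ and }\alpha\in\Theta.
\]
In rank one these are the convex cocompact groups. A subgroup $H$ of $\Gamma$ is \emph{co-amenable} if $\Gamma/H$ carries a $\Gamma$-invariant mean. For normal $H$ this means that the group $\Gamma/H$ is amenable. We say that $\Gamma$ \emph{satisfies the amenability dichotomy} if, for every subgroup $H$ of $\Gamma$,
\[
\delta(H)=\delta(\Gamma)\ \text{ if and only if }\ H\text{ is co-amenable in }\Gamma.
\]
Our first main result shows that Anosov groups need not satisfy the dichotomy. For $G=\SL_2(\R)^k$, the space $X$ is the Riemannian product of $k$ hyperbolic planes, and the simple roots correspond to the factors.

\begin{thm}\label{thm:failure}
Let $k\ge3$ and $d\ge2$. There exist a Zariski dense free subgroup $\Gamma$ of $\SL_2(\R)^k$, which is Anosov for the roots of the first $k-2$ factors, and a normal subgroup $N$ of $\Gamma$ such that $\Gamma/N$ is the free group $\F_d$ and
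\[
\delta(N)=\delta(\Gamma).
\]
Moreover, $P(\Gamma,\delta(\Gamma))<\infty$.
\end{thm}

In these examples two simple roots are not controlled by the Anosov condition. Our second main result shows that one such root does no harm, whatever the group $G$.

\begin{thm}\label{thm:valid}
Let $\Gamma$ be a Zariski dense $\Theta$-Anosov subgroup of $G$. If $\card(\Delta\setminus\Theta)\le1$, then $\Gamma$ satisfies the amenability dichotomy.
\end{thm}

Recall that a subgroup of $\SL_n(\R)$ is \emph{projective Anosov} if it is Anosov for the first, and hence also for the last, simple root. The two theorems have the following consequences.

\begin{cor}\label{cor:main}\leavevmode
\begin{enumerate}
\item The amenability dichotomy holds for every Zariski dense Anosov subgroup of a group of real rank two, and for every Zariski dense projective Anosov subgroup of $\SL_4(\R)$.
\item For $G=\SL_2(\R)^k$, it holds for all Zariski dense $\Theta$-Anosov subgroups if and only if $\card(\Delta\setminus\Theta)\le1$.
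\item For every $n\ge6$ and every finitely generated group $Q$, there are a free projective Anosov subgroup $\Gamma$ of $\SL_n(\R)$ and a normal subgroup $N$ with $\Gamma/N\cong Q$ and $\delta(N)=\delta(\Gamma)$.
\end{enumerate}
\end{cor}

We now describe the earlier work. The dichotomy goes back to Kesten's criterion for random walks \cite{Kes59}. Brooks \cite{Bro85} proved it for normal subgroups of convex cocompact Kleinian groups of large critical exponent. Jaerisch \cite{Jae14} obtained it, with no restriction on the exponent, for linear fractal models of Schottky groups. Stadlbauer \cite{Sta13} treated essentially free Kleinian groups, and Dougall and Sharp \cite{DS16} treated convex cocompact groups in pinched negative curvature. Coulon, Dal'Bo and Sambusetti \cite{CDS18} removed the normality assumption. Coulon, Dougall, Schapira and Tapie \cite{CDST} extended the result to strongly positively recurrent actions on Gromov hyperbolic spaces. By a theorem of Roblin \cite{Rob05}, a co-amenable normal subgroup of any non-elementary discrete group in negative curvature has full exponent.

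The higher rank problem was taken up by Glorieux and Tapie \cite{GT20}, who considered the analogue of Roblin's theorem. Dey, Oh and Tsouvalas \cite{DOT26} showed that directional versions of this analogue are false. They also proved that $\delta(N)=\delta(\Gamma)$ for co-amenable normal subgroups of Zariski dense $\Delta$-Anosov groups. Our concern is the converse implication. If distance is measured by a linear combination of the fundamental weights belonging to $\Theta$, then it is coarsely additive along word geodesics, and the theory resembles that of rank one (see \cite{CZZ24}). For this reason, the case $\Theta=\Delta$ of Theorem \ref{thm:valid} is close to \cite{Sta13,CDS18}. For $\Theta\ne\Delta$, the Riemannian distance also depends on directions in which unbounded cancellation may occur along a word geodesic. We know of no earlier result on the converse implication in this situation.

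\begin{rem*}
In Theorem \ref{thm:failure}, the projection of $\Gamma$ to the first factor is a Fuchsian Schottky group. By the rank one theory, the radial limit set of $N$ in the corresponding circle has smaller Hausdorff dimension than the limit set of $\Gamma$. So the two forms of the dichotomy in \cite{Jae14}, one for exponents and one for dimensions, are no longer equivalent.

The groups in Corollary \ref{cor:main} (3) are not Zariski dense in $\SL_n(\R)$. We do not know whether the dichotomy can fail for a Zariski dense Anosov subgroup of a simple group.
\end{rem*}

Let us indicate the methods. By work of Quint \cite{Qui02}, the critical exponent is governed by one linear form of the Cartan projection. In Theorem \ref{thm:valid}, all cancellation takes place in a single Gromov hyperbolic space. A word which makes linear progress in that space can be cut at a positive proportion of its positions. At these positions we insert prescribed elements, in the spirit of Kesten's pattern theorem \cite{Kes63}.

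Theorem \ref{thm:failure} rests on the phenomenon behind the strict inequality $\delta(N)>\delta(\Gamma)/2$ in \cite{Jae14}, which goes back to Guivarc'h \cite{Gui80}: loops in a non-amenable group have a series which converges at its critical exponent. We construct two families of words, each of which forms loops in one factor and makes progress in another. Both series converge, so a high cost for passing between the families prevents them from mixing. The words which determine $\delta(\Gamma)$ then make progress in all factors, but they have no supply of positions at which all factors can be cut at once. The idea of combining convergent pieces placed far apart is due to Dal'bo, Otal and Peign\'e \cite{DOP00}, who used parabolic subgroups.

Section \ref{sec:prelim} collects the background. Section \ref{sec:series} contains the two main estimates for weighted Poincar\'e series, and Section \ref{sec:proofs} derives the results stated above. The Schottky groups needed for Theorem \ref{thm:failure} are constructed in Section \ref{sec:schottky}.

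\section{Preliminaries}\label{sec:prelim}

\subsection{Cartan Projections and Poincar\'e Series}

Fix a Cartan decomposition $G=K\exp(\fa^+)K$, where $K$ is the stabilizer of $o$ and $\fa^+$ is a closed Weyl chamber in the Euclidean space $\fa$. The Cartan projection $\mu:G\to\fa^+$ is defined by $g\in K\exp(\mu(g))K$, and $d(o,go)=\|\mu(g)\|$. The next fact is standard (see \cite{BQ16}).

\begin{fact}\label{fact:cartan}
For all $g,h\in G$ we have the following.
\begin{enumerate}
\item $\|\mu(gh)-\mu(g)\|\le\|\mu(h)\|$ and $\|\mu(gh)-\mu(h)\|\le\|\mu(g)\|$.
\item $\langle u,\mu(gh)\rangle\le\langle u,\mu(g)\rangle+\langle u,\mu(h)\rangle$ for every $u\in\fa^+$.
\end{enumerate}
\end{fact}

We use two results of Quint \cite{Qui02}. The first expresses the concavity of the growth indicator function at its direction of maximal growth. The second is his construction of generic products.

\begin{fact}\label{fact:quint}
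Let $\Gamma$ be a Zariski dense discrete subgroup of a non-compact group $G$ as above.
\begin{enumerate}
\item We have $\delta(\Gamma)>0$, and there is $u\in\fa^+$ with $\|u\|=\delta(\Gamma)$ such that
\[
\sum_{\gamma\in\Gamma}\e^{-\langle u,\mu(\gamma)\rangle-\epsilon\|\mu(\gamma)\|}<\infty\quad\text{for every }\epsilon>0.
\]
\item There are a finite set $F\subset\Gamma$ and $C>0$ such that for all $g,h\in\Gamma$ there is $f\in F$ with $\|\mu(gfh)-\mu(g)-\mu(h)\|\le C$.
\end{enumerate}
\end{fact}

\subsection{Anosov Subgroups}\label{sub:anosov}

By \cite{KLP18,BPS19}, an Anosov subgroup as defined above is word hyperbolic, and our definition agrees with the dynamical one of \cite{Lab06,GW12}. In this subsection $G$ has rank at least two, $\beta$ is a simple root, and $\Gamma$ is Zariski dense and $(\Delta\setminus\{\beta\})$-Anosov. In particular, $\Gamma$ is non-elementary, and $\|\mu(\gamma)\|$ is comparable to $|\gamma|$ up to an additive constant.

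We fix a finite symmetric generating set of $\Gamma$ and a geodesic word for each $\gamma\in\Gamma$. For $j\le k$, let $\gamma[j,k]$ be the product of the letters of this word in positions $j+1,\dots,k$. An index larger than $|\gamma|$ is read as $|\gamma|$. Let $n_\beta\in\fa$ be the unit normal to $\ker\beta$ with $\beta(n_\beta)>0$.

\begin{lem}\label{lem:levi}
There are a Gromov hyperbolic space $Y$ and $C>0$ with the following property. For every $\gamma\in\Gamma$ of length $n$ there exist $y_0,\dots,y_n\in Y$ and $e_0,\dots,e_n\in\ker\beta$ such that
\[
\bigl\|\mu(\gamma[j,k])-(e_k-e_j)-d(y_j,y_k)\,n_\beta\bigr\|\le C\quad\text{for }0\le j\le k\le n.
\]
\end{lem}

\begin{proof}
Let $L$ be the centralizer of $\ker\beta$ in $G$. It is the intersection of the two opposite standard parabolic subgroups of type $\Delta\setminus\{\beta\}$. The orbit $Lo$ splits isometrically as $\ker\beta\times Y$, where $Y$ is a symmetric space of rank one, and $L$ acts on the first factor by translations. Write $o=(0,y_*)$. If $lo=(e,y)$, then $l\in K\exp(\mu_L(l))K$ with $\mu_L(l):=e+d(y_*,y)n_\beta$. Hence $\mu(l)=\mu_L(l)$ whenever $\alpha(\mu_L(l))\ge0$ for all simple roots $\alpha\ne\beta$.

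Every geodesic segment in $\Gamma$ is uniformly close to a segment of a bi-infinite geodesic $(g_k)_{k\in\mathbb Z}$. By Fact \ref{fact:cartan} (1), it suffices to consider the elements $g_j^{-1}g_k$. The Anosov boundary maps send the endpoints of $(g_k)$ to a transverse pair of flags, that is, to a point $x\in G/L$. These maps are continuous and equivariant, and the pairs of endpoints of geodesics through $\id$ form a compact set. Therefore $g_k^{-1}x=b_kL$ with $b_k$ in a fixed compact subset of $G$.

The elements $l_{jk}:=(g_jb_j)^{-1}g_kb_k$ lie in $L$, and $\mu(l_{jk})-\mu(g_j^{-1}g_k)$ is bounded. The contraction property in the dynamical definition says that $\alpha(\mu_L(l_{jk}))\ge c(k-j)-C$ for all simple roots $\alpha\neq\beta$ and all $j\le k$ (see \cite[Section 3.3]{GW12}). So $\mu(l_{jk})=\mu_L(l_{jk})$ if $k-j$ is large, and both vectors are bounded otherwise. It remains to put $(e_k,y_k):=l_{0k}o$.
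\end{proof}

\begin{lem}\label{lem:glue}
After enlarging $C$, the element $f$ in Fact \ref{fact:quint} (2) also satisfies $\bigl||gfh|-|g|-|h|\bigr|\le C$.
\end{lem}

\begin{proof}
Let $\omega$ be the fundamental weight of a simple root $\alpha\ne\beta$, and put $\chi:=\omega\circ\mu$. Since $\omega(n_\beta)=0$, Lemma \ref{lem:levi} shows that $\chi$ is additive along geodesics up to a bounded error. On $\fa^+$ the weight $\omega$ dominates a positive multiple of $\alpha$, so $\chi(\gamma)$ grows linearly with $|\gamma|$. By thinness of triangles we can write $gf=g'x$ and $h=x^{-1}h'$, where the products $g'x$, $x^{-1}h'$ and $g'h'$ are geodesic up to a bounded error. Then
\[
\chi(gf)+\chi(h)-\chi(gfh)=\chi(x)+\chi(x^{-1})+O(1).
\]
The left-hand side is bounded. Hence $|x|$ is bounded, and the claim follows.
\end{proof}

\subsection{Random Walks and Co-amenability}

Let $H$ be a subgroup of a finitely generated group $\Gamma$. For a finitely supported measure $\nu$ on $\Gamma$, let $T(\nu)$ be the convolution operator defined by $\nu$ on $\ell^2(\Gamma/H)$. We write $[\gamma]$ for the point mass at $\gamma$. If $0\le\nu\le\nu'$, then
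\begin{equation}\label{eq:positive}
\nu(H)\le\|T(\nu)\|\le\|T(\nu')\|\le\nu'(\Gamma).
\end{equation}

\begin{lem}\label{lem:sphere}
If $H$ is not co-amenable, then there are probability measures $\nu$, each supported on a single sphere of $\Gamma$, for which $\|T(\nu)\|$ is arbitrarily small.
\end{lem}

\begin{proof}
Let $\nu_0$ be the uniform measure on the ball of radius one. By Kesten's criterion \cite{Kes59,Eym72} we have $\|T(\nu_0)\|<1$. Some sphere has $\nu_0^{*n}$-measure at least $1/(n+1)$. By \eqref{eq:positive}, the normalized restriction of $\nu_0^{*n}$ to this sphere has norm at most $(n+1)\|T(\nu_0)\|^n$.
\end{proof}

For a finite symmetric generating set $S$ of $\Gamma$, put $\omega(H,S):=\limsup_n\frac1n\log\card\{h\in H:|h|_S\le n\}$.

\begin{fact}\label{fact:word}
Let $\Gamma$ be a non-elementary word hyperbolic group.
\begin{enumerate}
\item \textup{(\cite{CDS18})} If $H$ is co-amenable, then $\omega(H,S)=\omega(\Gamma,S)$ for every $S$.
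\item \textup{(\cite{AL06})} There is $C>0$ such that $\omega(\Gamma,S)\ge\log\card(S)-C$ for every $S$.
\end{enumerate}
\end{fact}

\section{Weighted Poincar\'e Series}\label{sec:series}

\subsection{Cut Times and Exponential Decay}\label{sub:cuts}

We keep the assumptions of Section \ref{sub:anosov}, and we let $H$ be a subgroup of $\Gamma$ which is not co-amenable. With $u$ as in Fact \ref{fact:quint} (1), put
\[
\ell(\gamma):=\langle u,\mu(\gamma)\rangle,\qquad w(\gamma):=\e^{-\ell(\gamma)},\qquad t:=\langle u,n_\beta\rangle\ge0.
\]
The function $\ell$ is subadditive. If $t>0$, we set $D(\gamma):=\langle n_\beta,\mu(\gamma)\rangle$ and take $Y$ and $(y_k)$ from Lemma \ref{lem:levi}. If $t=0$, we instead set $D(\gamma):=|\gamma|$, $Y:=\R$ and $y_k:=k$. In both cases we call $(y_k)$ the \emph{path of $\gamma$}. Write $(x|z)_y$ for the Gromov product in $Y$. By Lemma \ref{lem:levi}, there is $C_0$ such that for $i\le j\le k$,
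\begin{align}
|D(\gamma[i,j])-d(y_i,y_j)|&\le C_0,\label{eq:D}\\
\ell(\gamma[i,j])+\ell(\gamma[j,k])-\ell(\gamma[i,k])&\le2t\,(y_i|y_k)_{y_j}+C_0.\label{eq:defect}
\end{align}
The steps $d(y_k,y_{k+1})$ are bounded by a constant $A$. We fix $\kappa$ such that $(x|z)_y\ge\min\{(x|x')_y,(x'|z)_y\}-\kappa$ for all points of $Y$. For $c>0$ we consider the measures
\[
Z_n:=\sum_{|\gamma|=n}w(\gamma)[\gamma]\quad\text{and}\quad Z_n^c:=\sum_{|\gamma|=n,\ D(\gamma)\ge cn}w(\gamma)[\gamma].
\]
Our aim is to show that $\|T(Z_n^c)\|$ decays exponentially.

\begin{lem}\label{lem:bounded}
The masses $z_n:=Z_n(\Gamma)$ are bounded.
\end{lem}

\begin{proof}
By Fact \ref{fact:quint} (1), we have $z_n\le\e^{o(n)}$. Removing a last letter shows that $z_{n+1}\le Cz_n$. By Lemma \ref{lem:glue}, the element $g$ lies uniformly close to the geodesic of $gfh$. So the map $(g,h)\mapsto gfh$ has bounded multiplicity on a product of two spheres. This yields constants $n_0,C'$ with $z_mz_n\le C'z_{m+n-n_0}$ for all $m,n>n_0$. If $z_m>C'$ for some $m>n_0$, then iteration gives exponential growth along a subsequence, which is impossible.
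\end{proof}

\begin{lem}\label{lem:cuts}
Let $R>A+\kappa+1$ and $c>0$. There are $c_1,B>0$ such that, for large $n$, every $\gamma$ with $|\gamma|=n$ and $D(\gamma)\ge cn$ has times $0=k_0<k_1<\dots<k_m\le n$, where $m\ge c_1n$, with the following properties.
\begin{enumerate}
\item $(y_0|y_{k'})_{y_k}\le AB+\kappa$ if $k=k_i$, and $k'=n$ or $k'=k_j$ with $j>i$.
\item $(y_0|y_j)_{y_k}\ge R-\kappa$ if $k=k_i$ and $0\le j<k-B$.
\item $d(y_{k_i},y_{k_j})\ge j-i$ for $0\le i<j\le m$.
\end{enumerate}
We call $k_1,\dots,k_m$ the \emph{cut times} of $\gamma$.
\end{lem}

\begin{proof}
Put $F(k):=(y_k|y_n)_{y_0}$. For $0\le a\le\lfloor d(y_0,y_n)/R\rfloor$, let $\tau_a$ be the first time at which $F\ge aR$. Then $aR\le F(\tau_a)\le aR+A$. For large $n$ there are at least $cn/(2R)$ indices $a\ge1$, and at least half of them satisfy $\tau_a-\tau_{a-1}\le B:=4R/c$. The corresponding times $\tau_a$ are our cut times, and $c_1:=c/(4R)$. Property (3) follows from $|F(j)-F(k)|\le d(y_j,y_k)$.

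Let $k=\tau_a$ be a cut time. If $F(j)<F(k)-\kappa$, then hyperbolicity gives $(y_j|y_k)_{y_0}\le F(j)+\kappa$, and so
\begin{equation}\label{eq:passage}
(y_0|y_j)_{y_k}\ge d(y_0,y_k)-F(j)-\kappa.
\end{equation}
For $j<k-B$ we have $j<\tau_{a-1}$, hence $F(j)<F(k)-R$. As $d(y_0,y_k)\ge F(k)$, this proves (2). For $j=\tau_{a-1}$, the left-hand side of \eqref{eq:passage} is at most $AB$, which gives $d(y_0,y_k)\le F(k)+AB$. For $k'$ as in (1) we have $F(k')\ge F(k)$, so $(y_k|y_{k'})_{y_0}\ge F(k)-\kappa$. These two inequalities give (1).
\end{proof}

The next lemma is the main step towards Theorem \ref{thm:valid}.

\begin{lem}\label{lem:zero}
For every $c>0$ we have $\lim_{n\to\infty}\|T(Z_n^c)\|=0$.
\end{lem}

\begin{proof}
In this proof $O(1)$ denotes a quantity bounded in terms of $\Gamma$ and the choices made above. We apply Lemma \ref{lem:cuts} with an $R$ which is large compared with these bounds. The constants $C_1,C_2,\dots$ may also depend on $c$ and $R$. They do not depend on $n$, or on the element $v$ and the number $\epsilon$ below.

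Let $v\in\Gamma$. An \emph{occurrence of $v$ in $\gamma$} is a pair $(a,b)$ with $\gamma=avb$ and
\[
|a|+|v|+|b|\le|\gamma|+C_1,\qquad\ell(a)+\ell(v)+\ell(b)\le\ell(\gamma)+C_1,
\]
where $C_1$ will be determined below. Let $N_v(\gamma)$ be the number of occurrences. For $\epsilon>0$, let $\mathcal B_{n,v}$ be the set of $\gamma$ in the support of $Z_n^c$ with $N_v(\gamma)<\epsilon w(v)n$. We claim that
\begin{equation}\label{eq:pattern}
\limsup_{n\to\infty}Z_n(\mathcal B_{n,v})\le C_2\epsilon.
\end{equation}

Let $\gamma\in\mathcal B_{n,v}$, let $k$ be a cut time of $\gamma$, and put $a:=\gamma[0,k]$ and $b:=\gamma[k,n]$. Apply Fact \ref{fact:quint} (2) and Lemma \ref{lem:glue} to $(a,v)$ and then to $(afv,b)$. This gives an element
\[
\gamma':=afvf'b
\]
such that $|\cdot|$, $\ell$ and $D$ are additive up to $O(1)$ at both gluings. By \eqref{eq:defect} and Lemma \ref{lem:cuts} (1),
\begin{equation}\label{eq:insert}
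w(\gamma')\ge C_3^{-1}w(v)w(\gamma)\quad\text{and}\quad|\gamma'|=n+|v|+O(1).
\end{equation}

We bound the number of pairs $(\gamma,k)$ which produce a given $\gamma'$. Let $y'_0,\dots,y'_{n'}$ be the path of $\gamma'$, and put $j:=k+|v|$. By hyperbolicity of $\Gamma$, the elements $a$ and $afv$ are within $O(1)$ of $\gamma'[0,k]$ and $\gamma'[0,j]$. So each $k$ belongs to $O(1)$ pairs. By \eqref{eq:D} and the additivity of $D$, we also have
\begin{equation}\label{eq:near}
(y'_0|y'_{n'})_{y'_k}=O(1)\quad\text{and}\quad(y'_0|y'_{n'})_{y'_j}=O(1).
\end{equation}
Let $(\gamma^*,k^*)$ be a pair producing $\gamma'$ for which $k^*$ is largest, and write $\gamma^*=a^*b^*$ accordingly. Consider another pair $(\gamma,k)$ with $j<k^*-B$. By \eqref{eq:near} for both pairs and hyperbolicity of $Y$, one of the numbers
\[
(y'_0|y'_j)_{y'_{k^*}}\quad\text{and}\quad(y'_0|y'_{k^*})_{y'_j}
\]
is $O(1)$. The geodesics of $\gamma'$ and $\gamma^*$ stay within $O(1)$ of each other up to time $k^*$. By \eqref{eq:D} and Fact \ref{fact:cartan} (1), the first number therefore differs by $O(1)$ from the corresponding number for the path of $\gamma^*$. The latter is at least $R-\kappa$, by Lemma \ref{lem:cuts} (2). By our choice of $R$, it is the second number which is $O(1)$.

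With $g:=(afv)^{-1}a^*$, inequality \eqref{eq:defect} now gives $\ell(afv)+\ell(g)\le\ell(a^*)+O(1)$. Since $k^*$ is a cut time of $\gamma^*$, we obtain for a suitable $C_1$ that
\[
\ell(af)+\ell(v)+\ell(gb^*)\le\ell(a^*)+\ell(b^*)+O(1)\le\ell(\gamma^*)+C_1.
\]
Also $|af|+|v|+|gb^*|\le n+O(1)$. So $(af,gb^*)$ is an occurrence of $v$ in $\gamma^*$, and it determines $k$ up to $O(1)$. As $\gamma^*\in\mathcal B_{n,v}$, at most $C_4(\epsilon w(v)n+|v|+B+1)$ pairs produce $\gamma'$. Summing \eqref{eq:insert} over all pairs and using Lemma \ref{lem:bounded}, we find
\[
c_1n\,w(v)\,Z_n(\mathcal B_{n,v})\le C_5\bigl(\epsilon w(v)n+|v|+B+1\bigr).
\]
This proves \eqref{eq:pattern}.

If $(a,b)$ is an occurrence of $v$ in $\gamma$, then $w(\gamma)\le\e^{C_1}w(a)w(v)w(b)$. Hence
\[
Z_n^c\le Z_n|_{\mathcal B_{n,v}}+\frac1{\epsilon w(v)n}\sum_{|\gamma|=n}N_v(\gamma)w(\gamma)[\gamma]
\le Z_n|_{\mathcal B_{n,v}}+\frac{\e^{C_1}}{\epsilon n}\sum_{(i,j)}Z_i*[v]*Z_j,
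\]
where the last sum is over $n-|v|\le i+j\le n-|v|+C_1$. This index set has at most $C_6n$ elements and depends on $v$ only through $|v|$. We average over $v$ with respect to a probability measure $\nu$ on one sphere. By \eqref{eq:positive}, \eqref{eq:pattern} and Lemma \ref{lem:bounded},
\[
\limsup_{n\to\infty}\|T(Z_n^c)\|\le C_2\epsilon+C_7\epsilon^{-1}\|T(\nu)\|.
\]
By Lemma \ref{lem:sphere} the last term can be made arbitrarily small. Letting $\epsilon\to0$ completes the proof.
\end{proof}

\begin{prop}\label{prop:decay}
For every $c>0$ we have $\limsup_{n\to\infty}\|T(Z_n^c)\|^{1/n}<1$.
\end{prop}

\begin{proof}
Take $c_1$ from Lemma \ref{lem:cuts}, let $J$ be a large integer, and put $M:=\lfloor c_1n/(2J)\rfloor$. For large $n$ we have $n/M\le4J/c_1$. The constants $C,C'$ below do not depend on $J$ or $n$.

Let $\gamma$ lie in the support of $Z_n^c$. For each $(i_1,\dots,i_M)\in\{J+1,\dots,2J\}^M$, cut $\gamma$ at the cut times with indices $i_1,\ i_1+i_2,\ \dots,\ i_1+\dots+i_M$. This gives $J^M$ decompositions $\gamma=g_1\cdots g_{M+1}$ with pairwise different length vectors. By Lemma \ref{lem:cuts}, \eqref{eq:D} and \eqref{eq:defect}, each of them satisfies
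\[
w(\gamma)\le C^M\prod_{l=1}^{M+1}w(g_l)\quad\text{and}\quad D(g_l)\ge J/2\ \text{ for }l\le M.
\]
Let $Z'_m$ be the restriction of $Z_m$ to $\{D\ge J/2\}$. It follows that
\[
J^MZ_n^c\le C^M\sum Z'_{n_1}*\dots*Z'_{n_M}*Z_{n_{M+1}},
\]
where the sum is over $n_1,\dots,n_M\ge1$ and $n_{M+1}\ge0$ with sum $n$. There are $\binom nM\le(4\e J/c_1)^M$ terms. In each term, at least half of $n_1,\dots,n_M$ are at most $8J/c_1$. For these indices $Z'_{n_l}\le Z_{n_l}^{c_1/16}$, and $Z'_{n_l}=0$ unless $n_l\ge J/C$. By Lemma \ref{lem:zero}, the corresponding operators have norm at most some $\epsilon_J\le1$ with $\epsilon_J\to0$ as $J\to\infty$. The other factors are bounded by Lemma \ref{lem:bounded}. Thus $\|T(Z_n^c)\|\le(C'\sqrt{\epsilon_J})^M$, and it suffices to fix $J$ with $C'\sqrt{\epsilon_J}<1$.
\end{proof}

\subsection{A Model with Two Phases}\label{sub:model}

This subsection is purely combinatorial. Fix $d\ge2$ and a large integer $q$. Let $\F$ be the free group whose set $I$ of \emph{letters}, that is, of generators and their inverses, is the disjoint union of five sets closed under inversion,
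\[
I=A_1\cup A_2\cup B_1\cup B_2\cup E,\qquad\card(A_i)=2q^9,\quad\card(B_i)=2q,\quad\card(E)=2d.
\]
We identify elements of $\F$ with reduced words, and we assume that $\card(I)\le5q^9$. The letters are divided into two \emph{sides}, namely $A_1\cup B_1\cup E$ and $A_2\cup B_2$. For non-empty words $a,b$ we put $\varepsilon(a,b):=1$ if the last letter of $a$ and the first letter of $b$ lie on different sides, and $\varepsilon(a,b):=0$ otherwise. Let
\[
F_1:=\langle A_1\cup B_2\cup E\rangle\quad\text{and}\quad F_2:=\langle A_2\cup B_1\cup E\rangle,
\]
and let $\Psi_i:\F\to F_i$ be the homomorphism which deletes all other letters. Put $M_i:=\ker\Psi_i$ and $|\gamma|_i:=|\Psi_i(\gamma)|$. The images under $\Psi_i$ of the prefixes of $\gamma$ form a path in the Cayley tree of $F_i$, which we call the \emph{$i$-path} of $\gamma$.

\begin{lem}\label{lem:schur}
Let $P>0$ and $0<\xi\le1$ satisfy $P(5q^9\xi+2\xi^{-2})\le1/2$. Then, for all $(g_1,g_2)\in F_1\times F_2$,
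\[
\sum_{z\in\F}P^{|z|}\xi^{|z|_1+|z|_2}\le2\quad\text{and}\quad\sum_{\Psi_1(z)=g_1,\ \Psi_2(z)=g_2}P^{|z|}\le2\,\xi^{|g_1|+|g_2|}.
\]
\end{lem}

\begin{proof}
Put $\Psi:=(\Psi_1,\Psi_2)$ and $h(x_1,x_2):=\xi^{|x_1|+|x_2|}$. Given $x\in F_1\times F_2$, right multiplication by $\Psi(v)$ shortens a coordinate of $x$ for at most two letters $v$. Every other letter lengthens at least one coordinate and shortens none. Hence $P\sum_{v\in I}h(x\Psi(v))\le h(x)/2$. By iteration, $\sum_{z\in\F}P^{|z|}h(x\Psi(z))\le2h(x)$. Now take $x=(\id,\id)$ and $x=(g_1^{-1},g_2^{-1})$.
\end{proof}

\begin{defn}\label{def:weight}
Let $p,\sigma,\eta_1,\eta_2\in(0,1]$. A \emph{weight} with these parameters is a function
\[
w(\gamma)=w_0(\gamma)\,w_1(\Psi_1\gamma)\,w_2(\Psi_2\gamma)
\]
on $\F$, where $w_0,w_1,w_2$ are positive functions on $\F,F_1,F_2$ which are invariant under inversion, equal $1$ at $\id$, and satisfy the following conditions.
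\begin{enumerate}
\item We have $p/2\le w_0(v)\le2p$ for $v\in I$. If $a,b$ are non-empty and $ab$ is reduced, then
\[
\tfrac12\,\sigma^{\varepsilon(a,b)}w_0(a)w_0(b)\le w_0(ab)\le2\,\sigma^{\varepsilon(a,b)}w_0(a)w_0(b).
\]
\item For $i=1,2$ we have $w_i(v)=\eta_i$ for all letters $v$ of $F_i$, and $w_i(gh)\ge w_i(g)w_i(h)$ for all $g,h\in F_i$. If $gh$ is reduced, then also $w_i(gh)\le2w_i(g)w_i(h)$.
\end{enumerate}
\end{defn}

For $i=1,2$ these conditions imply
\begin{equation}\label{eq:basic}
w_0(z)\le(4p)^{|z|},\qquad\eta_i^{|g|}\le w_i(g)\le(2\eta_i)^{|g|},\qquad\max\{w_i(gh),w_i(hg)\}\le\eta_i^{-|g|}w_i(h).
\end{equation}
The next proposition says that, in a suitable range of parameters, the two kernels control the series of the whole group.

\begin{prop}\label{prop:model}
Let $q$ be sufficiently large in terms of $d$, and let $w$ be a weight such that, for $i=1,2$,
\begin{equation}\label{eq:range}
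q^{-8.1}\le p\le q^{-7.9},\qquad\sigma\le q^{-11},\qquad q^{-1.1}\le\eta_i\le q^{-0.9},\qquad p\eta_i\le q^{-9}.
\end{equation}
If $\sum_{\gamma\in M_i,\,|\gamma|\le n}w(\gamma)\le\e^{o(n)}$ for $i=1,2$, then $\sum_{\gamma\in\F}w(\gamma)<\infty$.
\end{prop}

\begin{proof}
Here $C$ denotes constants which depend only on $d$. Put
\[
S_n:=\sum_{|\gamma|\le n}w(\gamma),\qquad W:=\frac9{p\sqrt q},\qquad k(z):=(4p)^{|z|}\eta_1^{-|z|_1}\eta_2^{-|z|_2}.
\]
We shall show by induction that $S_n\le3W$. By \eqref{eq:range}, Lemma \ref{lem:schur} applies with $P=4p$ and $\xi=q^{-2}$, and $\xi/\eta_i\le1/2$. So, if each of the sets $U_i\subset F_i$ contains at most three elements of any given length, then
\begin{equation}\label{eq:kernel}
\sum_{\Psi_1(z)\in U_1,\ \Psi_2(z)\in U_2}k(z)\le72.
\end{equation}

\emph{Step 1: Loops which avoid a vertex.} For $y\in B_1$, let $\mathcal H_y$ be the set of words in $M_2$ which begin and end with letters of $A_1$ and whose $2$-path avoids the vertex $y$. We claim that some $\mathcal H_y$ has total weight at most $W$.

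Otherwise, we can choose for each $y$ a finite subset $\mathcal H'_y\subset\mathcal H_y$ of weight greater than $W$. Fix $a\in A_1$. There are at least $q^m$ reduced words $y_1\cdots y_m$ over $B_1$. For each of them, and for all $h_j,h'_j\in\mathcal H'_{y_j}$, form
\[
\gamma=(h_1y_1\cdots h_my_m)\,a\,(h'_1y_1\cdots h'_my_m)^{-1}.
\]
This word is reduced, lies in $M_2$ and has length $O(m)$. Once the position of $a$ is given, $\gamma$ determines all the choices made. Indeed, the part before $a$ has image $y_1\cdots y_m$ under $\Psi_2$, and $h_1y_1\cdots h_jy_j$ is its shortest prefix with image $y_1\cdots y_j$. The same applies to the inverse of the part after $a$. So each $\gamma$ arises $O(m)$ times.

None of the $4m$ junctions in $\gamma$ changes sides, and $\Psi_1(y_j)=\id$. Hence
\[
w(\gamma)\ge2^{-4m}(p/2)^{2m}w(a)\prod_{j=1}^mw(h_j)w(h'_j).
\]
The sum over all choices is at least $w(a)\bigl(q(pW/8)^2\bigr)^m=w(a)(81/64)^m$. This contradicts the hypothesis on $M_2$, and the claim follows.

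\emph{Step 2: Appending a loop.} We claim that, for every $g\in F_1$,
\begin{equation}\label{eq:append}
\sum_{b\in M_2,\ |b|\le n}w_0(b)\,w_1(g\Psi_1(b))\le C\,w_1(g)\,S_n.
\end{equation}
Write $g=g'x$ and $\Psi_1(b)=x^{-1}g''$, where these two products and $g'g''$ are reduced. The $1$-path of $b$ passes through $x^{-1}$. So $b$ is a concatenation $zb'$ with $\Psi_1(z)=x^{-1}$ and $\Psi_1(b')=g''$. Since $b\in M_2$, we also have $\Psi_2(z)=\Psi_2(b')^{-1}$. By \eqref{eq:basic},
\[
w_1(g'g'')\le2\eta_1^{-|z|_1}w_1(g)\,w_1(\Psi_1b')\quad\text{and}\quad1\le\eta_2^{-|z|_2}w_2(\Psi_2b').
\]
Thus the term belonging to $b$ is at most $4w_1(g)k(z)w(b')$. For fixed $b'$, the element $\Psi_2(z)$ is fixed and $\Psi_1(z)$ is the inverse of a suffix of $g$. Now \eqref{eq:append} follows from \eqref{eq:kernel}.

\emph{Step 3: The kernels.} Let $y$ be given by Step 1. Consider a non-empty word $\gamma\in M_2\setminus\mathcal H_y$ of length at most $n+1$. There are two possibilities.

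The first is that the $2$-path of $\gamma$ visits $y$. Then $\gamma$ is a concatenation $ayby^{-1}c$ with $a,b,c\in M_2$, and
\[
w(\gamma)\le Cp^2\,w_0(a)w_0(b)w_0(c)\,w_1(\Psi_1(abc)).
\]
We sum over $c$ and then over $b$ by means of \eqref{eq:append}, and finally over $a$. This shows that these words have total weight at most $Cp^2S_n^3$.

The second possibility is that the first or the last letter of $\gamma$ is not in $A_1$. By inversion it suffices to treat $\gamma=vb$ with $v\in I\setminus A_1$. Then $w(\gamma)\le4p(\eta_1\eta_2)^{-1}w(b)$. For given $b$ there are at most $2q$ choices of $v$, because $v\in B_2$ if $\Psi_2(b)=\id$, and $v=\Psi_2(b)^{-1}$ otherwise. By \eqref{eq:range}, these words have total weight at most $Cq^{-4}S_n$.

Steps 1 to 3 apply equally with the indices $1$ and $2$ interchanged. Hence
\begin{equation}\label{eq:kernels}
\sum_{\gamma\in M_1\cup M_2,\ |\gamma|\le n+1}w(\gamma)\le1+2W+Cq^{-4}S_n+Cp^2S_n^3.
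\end{equation}

\emph{Step 4: The remaining words.} Let $\gamma\notin M_1\cup M_2$ have length at most $n+1$. Call a position in $\gamma$ \emph{$i$-essential} if, at this position, the $i$-path crosses an edge of the geodesic from $\id$ to $\Psi_i(\gamma)$ in the forward direction. There are positions of both kinds. Choose a $1$-essential and a $2$-essential position which are as close to each other as possible.

If they coincide, then $\gamma=avb$ with $v\in E$, and there is no cancellation next to $v$ under either projection. So $w(\gamma)\le Cp\,w(a)w(b)$, and these words contribute at most $CpS_n^2$.

Otherwise $\gamma$ is a concatenation $avzv'b$, where the letter $v$ is $i$-essential, the letter $v'$ is $j$-essential, and $\{i,j\}=\{1,2\}$. The products
\[
\Psi_i(\gamma)=\Psi_i(a)\cdot v\cdot\Psi_i(zv'b)\quad\text{and}\quad\Psi_j(\gamma)=\Psi_j(avz)\cdot v'\cdot\Psi_j(b)
\]
are reduced. If $v$ and $v'$ lie on different sides, then $vzv'$ changes sides at least once. Definition \ref{def:weight} and \eqref{eq:basic} therefore give
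\begin{equation}\label{eq:transition}
w(\gamma)\le C\,w(a)\,w(b)\,k(z)\,\sigma^{\varepsilon(v,v')}\,r_i(v)\,r_j(v'),
\end{equation}
where $r_i(v):=p\eta_i\eta_j^{-|v|_j}$ and $r_j(v'):=p\eta_j\eta_i^{-|v'|_i}$.

By minimality, $zv'$ contains no $i$-essential position. So $\Psi_i(zv')$ and $\Psi_i(zv'b)$ have no common first letter, which means that $\Psi_i(zv')^{-1}$ is a prefix of $\Psi_i(b)$. Likewise $vz$ contains no $j$-essential position, so $\Psi_j(vz)^{-1}$ is a suffix of $\Psi_j(a)$. For fixed $a,b,v,v'$, the sum of $k(z)$ over all possible $z$ is thus bounded by \eqref{eq:kernel}.

It remains to sum over $v\in A_i\cup B_j\cup E$ and $v'\in A_j\cup B_i\cup E$. By \eqref{eq:range},
\[
\sum_{v\in A_i}r_i(v)=2q^9p\eta_i\le2\quad\text{and}\quad\sum_{v\in B_j\cup E}r_i(v)=2qp\eta_i+2dp\frac{\eta_i}{\eta_j}\le Cpq^{0.2},
\]
and similarly for $r_j$. If $v\in A_i$ and $v'\in A_j$, then $\varepsilon(v,v')=1$ and we gain the factor $\sigma\le p$. Altogether,
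\begin{equation}\label{eq:mixed}
\sum_{\gamma\notin M_1\cup M_2,\ |\gamma|\le n+1}w(\gamma)\le Cpq^{0.2}S_n^2.
\end{equation}

\emph{Step 5: Induction.} We have $S_0=1$ and $W\ge q^7$. If $S_n\le3W$, then $pS_n\le27q^{-1/2}$, so \eqref{eq:kernels} and \eqref{eq:mixed} give
\[
S_{n+1}\le1+2W+C\bigl(q^{-4}+q^{-1}+q^{-0.3}\bigr)W.
\]
For large $q$ this is at most $3W$.
\end{proof}

\section{Proof of the Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:failure}]
We use the notation of Section \ref{sub:model} and put $m:=k-2$. We first choose $q$ large, and then a real number $\lambda$ which is large in terms of $q$, $d$ and $m$. Lemma \ref{lem:schottky} below provides the following representations into $\SL_2(\R)$.
\begin{itemize}
\item For $1\le a\le m$, let $\rho^{(a)}$ be the representation of $\F$, with its two sides, for $r=2\lambda/\sqrt m-a$ and $r'=3\lambda/\sqrt m$. Let $L^{(a)}$ be its length function.
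\item For $i=1,2$, let $\rho_i$ be the representation of $F_i$, with a single side, for $r=\lambda$ and $r'=0$. Let $L_i$ be its length function.
\end{itemize}
We identify $\F$ with its image $\Gamma$ under $(\rho^{(1)},\dots,\rho^{(m)},\rho_1\circ\Psi_1,\rho_2\circ\Psi_2)$. This group is Anosov for the roots of the first $m$ factors. Let $N$ be the normal closure of $I\setminus E$. Then $\Gamma/N\cong\F_d$, and $N$ contains $M_1$ and $M_2$.

Each of the $k$ projections of $\Gamma$ is Zariski dense. No two of them give the same translation lengths to all letters, so no two are related by an automorphism of the Lie algebra. By Goursat's lemma, $\Gamma$ is Zariski dense in $\SL_2(\R)^k$. The Zariski closure of $N$ is then a normal subgroup with infinite projection to every factor. So $N$ is Zariski dense as well.

Here $\fa^+=[0,\infty)^k$, and $\mu(\gamma)$ is the vector of displacements in the $k$ planes. To a vector $s=(s^{(1)},\dots,s^{(m)},s_1,s_2)\in\fa^+$ we associate
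\[
\tau(s)=(\tau_0,\tau_1,\tau_2):=\frac\lambda{\log q}\Bigl(\frac1{\sqrt m}\sum_{a=1}^ms^{(a)},\ s_1,\ s_2\Bigr).
\]
Then $\|\tau(s)\|\le\lambda\|s\|/\log q$, with equality if all $s^{(a)}$ agree. We also put
\[
w_0:=\exp\Bigl(-\sum_{a=1}^ms^{(a)}L^{(a)}\Bigr)\quad\text{and}\quad w_i:=\exp(-s_iL_i),
\]
and we let $w_s$ be their product as in Definition \ref{def:weight}. For $\gamma\ne\id$, the number $w_s(\gamma)$ is a constant multiple of $\e^{-\langle s,\mu(\gamma)\rangle}$. The additive errors in Lemma \ref{lem:schottky} do not depend on $\lambda$. Hence, if $\lambda$ is large, then $w_s$ is a weight whenever $\|s\|\le5\log q/\lambda$, and its parameters are
\[
p=q^{-2\tau_0},\qquad\sigma=q^{-3\tau_0},\qquad\eta_i=q^{-\tau_i}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\sum_{\gamma\in\Gamma}w_s(\gamma)<\infty\quad\text{implies}\quad P(\Gamma,\|s\|)<\infty.
\end{equation}

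We begin with a rough upper bound for $\delta(\Gamma)$. Put $\zeta:=\log10/\log q$, and take $s$ with equal entries $s^{(a)}$ and $\tau(s)=(4+\zeta,1,1)$. Then $p=q^{-8}/100$ and $\eta_i=1/q$. By \eqref{eq:basic} and Lemma \ref{lem:schur}, applied with $P=4p$ and $\xi=2/q$, the weight $w_s$ is summable. So \eqref{eq:CS} gives
\begin{equation}\label{eq:rough}
\bigl(\lambda\,\delta(\Gamma)/\log q\bigr)^2\le18+8\zeta+\zeta^2.
\end{equation}

Now let $u$ be the vector given by Fact \ref{fact:quint} (1) for the group $N$, and put $\tau:=\tau(u)$. Since $\|u\|=\delta(N)\le\delta(\Gamma)$, inequality \eqref{eq:rough} shows that $w_u$ is a weight and that $\|\tau\|^2\le18+8\zeta+\zeta^2$. By the choice of $u$,
\begin{equation}\label{eq:subexp}
\sum_{\gamma\in N,\ |\gamma|\le n}w_u(\gamma)\le\e^{o(n)}.
\end{equation}
There are at least $q^{9n}$ reduced words of length $n$ over $A_i$. They lie in $N$, and each has weight at least $(p\eta_i)^n$ by Lemma \ref{lem:schottky} (1). So \eqref{eq:subexp} forces $p\eta_i\le q^{-9}$, that is, $2\tau_0+\tau_i\ge9$ for $i=1,2$. Adding these two inequalities gives $\langle\tau,(4,1,1)\rangle\ge18$. Therefore
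\[
\|\tau-(4,1,1)\|^2=\|\tau\|^2-2\langle\tau,(4,1,1)\rangle+18\le8\zeta+\zeta^2.
\]
For large $q$ this is at most $1/400$, and then the parameters of $w_u$ satisfy \eqref{eq:range}.

Since $M_1,M_2\subset N$, Proposition \ref{prop:model} and \eqref{eq:subexp} show that $w_u$ is summable over $\Gamma$. By \eqref{eq:CS} we have $P(\Gamma,\delta(N))<\infty$. Hence $\delta(\Gamma)=\delta(N)$ and $P(\Gamma,\delta(\Gamma))<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:valid}]
In rank one the assertion is contained in \cite{CDS18}. So we may assume that we are in the setting of Section \ref{sub:anosov}. Write $\delta:=\delta(\Gamma)$.

Suppose that $H$ is co-amenable. For large $R$, the set $S_R:=\{\gamma\in\Gamma:d(o,\gamma o)\le R\}$ is a finite symmetric generating set. By the triangle inequality and Fact \ref{fact:word},
\[
R\,\delta(H)\ge\omega(H,S_R)=\omega(\Gamma,S_R)\ge\log\card(S_R)-C.
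\]
Dividing by $R$ and taking the upper limit as $R\to\infty$ gives $\delta(H)\ge\delta$.

Now suppose that $H$ is not co-amenable. We use the notation of Section \ref{sub:cuts}. For small $\epsilon>0$, let $\Gamma_\epsilon$ be the set of $\gamma\in\Gamma$ with $\ell(\gamma)\ge(\delta-\epsilon)\|\mu(\gamma)\|$. By Fact \ref{fact:quint} (1), the part of $P(\Gamma,s)$ which comes from $\Gamma\setminus\Gamma_\epsilon$ converges for $s>\delta-\epsilon$.

For $\gamma\in\Gamma_\epsilon$, the direction of $\mu(\gamma)$ is close to that of $u$. So if $t=\langle u,n_\beta\rangle>0$ and $\epsilon$ is small, there is $c>0$ such that $D(\gamma)\ge c|\gamma|$ for all but finitely many $\gamma\in\Gamma_\epsilon$. If $t=0$, the same holds by the definition of $D$. For $s<\delta$ we have $\e^{-s\|\mu(\gamma)\|}\le w(\gamma)\e^{C(\delta-s)|\gamma|}$. Hence, by \eqref{eq:positive} and up to finitely many terms,
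\[
\sum_{\gamma\in H\cap\Gamma_\epsilon}\e^{-s\|\mu(\gamma)\|}\le\sum_{n\ge0}\e^{C(\delta-s)n}\,\|T(Z_n^c)\|.
\]
By Proposition \ref{prop:decay}, the right-hand side is finite for some $s<\delta$. Thus $\delta(H)<\delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Assertion (1) is a special case of Theorem \ref{thm:valid}. Assertion (2) follows from the two theorems after a permutation of the factors.

For (3), apply Theorem \ref{thm:failure} with $k=3$ and with $d$ so large that $Q$ is a quotient of $\F_d$. The kernel of $\Gamma\to\F_d\to Q$ contains $N$, so it has exponent $\delta(\Gamma)$. Embed $\SL_2(\R)^3$ block diagonally in $\SL_n(\R)$, with an identity block of size $n-6$. This multiplies all Riemannian displacements by one constant, so the two exponents remain equal. The displacement of $\gamma$ in the first plane is at least $(2\lambda-O(1))|\gamma|$, and in each of the other two planes it is at most $\lambda|\gamma|$. For large $\lambda$, the ratio of the two largest singular values therefore grows exponentially with $|\gamma|$. So the image is projective Anosov.
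\end{proof}

\section{Schottky Groups}\label{sec:schottky}

It remains to realize the model of Section \ref{sub:model} by Fuchsian Schottky groups. The cost of changing sides comes from placing the axes of the two sides far apart. In this section $o$ is a point of the hyperbolic plane.

\begin{lem}\label{lem:schottky}
Let $F$ be a non-abelian free group of finite rank whose letters are divided into one or two sides, each closed under inversion. There is $C_F>0$ with the following property. Let $r>2C_F$. Let $r'\ge C_F$ if there are two sides, and let $r'=0$ if there is one. Then there is a representation $\rho:F\to\SL_2(\R)$ whose \emph{length function}, given by $L(\id):=0$ and $L(\gamma):=d(o,\rho(\gamma)o)-r'$ for $\gamma\ne\id$, satisfies the following.
\begin{enumerate}
\item If all letters of $\gamma$ lie on one side, then $L(\gamma)\le r|\gamma|$. Every letter $v$ satisfies $L(v)\ge r-C_F$, and $L(v)=r$ if $r'=0$.
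\item If $a,b$ are non-empty and $ab$ is reduced, then $|L(ab)-L(a)-L(b)-r'\varepsilon(a,b)|\le C_F$.
\end{enumerate}
In particular, $L(\gamma)\ge(r-2C_F)|\gamma|$, so that $\rho$ is faithful and convex cocompact.
\end{lem}

\begin{proof}
Choose a geodesic line through $o$, and on it points $o_1,o_2$ at distance $r'$ with midpoint $o$. For each pair $\{v,v^{-1}\}$ of letters on side $i$, choose a line through $o_i$. We do this in such a way that, at each $o_i$, the chosen lines and the original line meet at angles at least $\theta$, where $\theta>0$ depends only on the rank of $F$. Let $\rho(v)$ and $\rho(v^{-1})$ be the two translations of length $r$ along the line of the pair. We omit $\rho$ from the notation.

For a reduced word $\gamma=v_1\cdots v_n$ with letters on the sides $i_1,\dots,i_n$, consider the polygonal path with vertices
\[
o,\quad o_{i_1},\quad v_1o_{i_1},\quad v_1o_{i_2},\quad v_1v_2o_{i_2},\quad\dots,\quad\gamma o_{i_n},\quad\gamma o,
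\]
where consecutive repetitions are omitted. Its edges have length $r$, $r'$ or $r'/2$, and consecutive edges meet at angles at least $\theta$. It is a standard fact of hyperbolic geometry that there is $C_\theta$ with the following property. If all edges of such a path have length at least $C_\theta$, then $d(x,z)\ge d(x,y)+d(y,z)-C_\theta$ for any three vertices $x,y,z$ in their natural order. We put $C_F:=4C_\theta$.

Assertion (1) follows from this estimate and the triangle inequality. For (2), let $i$ be the side of the last letter of $a$, and let $j$ be the side of the first letter of $b$. Up to errors of at most $2C_\theta$, $C_\theta$ and $C_\theta$ respectively, we have
\begin{align*}
d(o,abo)&=d(o,ao_i)+d(o_i,o_j)+d(o_j,bo),\\
d(o,ao)&=d(o,ao_i)+r'/2,\\
d(o,bo)&=r'/2+d(o_j,bo).
\end{align*}
Since $d(o_i,o_j)=r'\varepsilon(a,b)$, this proves (2).
\end{proof}

\end{document}
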